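\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BSpin}{\mathrm{BSpin}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
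\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\A}{\hat{A}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Existence of $\Sp(3)$ structures]{The existence of $\Sp(3)$ structures on closed $14$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Sp(3)$; reduction of the structure group; Pontryagin classes; quaternionic $K$-theory; Dirac index.}

\begin{abstract}
We give necessary and sufficient conditions for a closed $14$-manifold to carry an irreducible $\Sp(3)$ structure. The Euler characteristic and all Stiefel--Whitney classes must vanish, and the Pontryagin classes must satisfy three congruences, modulo $13$, $8$ and $16$. The only further obstruction is $2$-primary torsion in real $K$-theory, which is measured by Dirac indices. It is absent if the homology has no $2$-torsion and $\Sq^2$ is exact in degrees $4$ and $5$. Examples show that in general it cannot be read off from the cohomology ring and the characteristic classes, and that existence is not a homotopy invariant.
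\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
This article concerns the topology of the Riemannian geometries modeled on the rank two symmetric spaces $\SU(3)/\SO(3)$, $\SU(3)$, $\SU(6)/\Sp(3)$ and $E_6/F_4$ \cite{Nu}. Each of them is a reduction of the frame bundle to the isotropy group of the model, in dimension $5$, $8$, $14$ or $26$, and the first global question is which manifolds admit such a reduction.

In dimension $5$ this question was studied in \cite{ABF} and by Konstantis \cite{Ko}. In dimension $8$ there are criteria due to Witt \cite{Wi} and to \v Cadek, Crabb and Van\v zura \cite{CCV}. Dimension $14$ was taken up by Agricola, Friedrich and H\"oll \cite{AFH}. They constructed many examples, and they proved \cite[Thm 2.2]{AFH} that a closed manifold with an $\Sp(3)$ structure satisfies
\begin{equation}\label{old}
\chi(M)=0,\qquad w_i(M)=0\quad\text{for } i\neq 4,8,12 .
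\end{equation}
They also proved a uniqueness theorem for characteristic connections. That side of the theory is complete, since Nagy \cite{Na} computed the relevant kernel for every orthogonal representation. For the existence problem, we know of no necessary condition in the literature beyond \eqref{old}, and of no characterization.

\subsection{Outline}
Our main result, Theorem \ref{main}, replaces \eqref{old} by conditions that are necessary and sufficient, for every closed $14$-manifold. The three Stiefel--Whitney classes left open in \eqref{old} vanish as well. The Pontryagin classes satisfy
\[
p_1^3-8p_1p_2+32p_3\equiv 0 \mod 13,
\]
and no other odd prime gives an obstruction. At the prime $2$ there are two congruences for characteristic numbers, modulo $8$ and $16$. These conditions already produce an $\Sp(3)$ vector bundle that differs from $TM$ by $2$-primary torsion in $\KO(M)$. The last condition compares Dirac indices of $TM$ with those of finitely many bundles. For a large class of manifolds it is empty, and the criterion then involves characteristic classes only.

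In Section \ref{sec:stable} we turn the problem into an equation in $K$-theory and solve it at the odd primes. This gives a second criterion (Theorem \ref{skeleton}): above the $10$-skeleton, the Euler characteristic and the congruence modulo $13$ are the only obstructions. Section \ref{sec:two} treats the prime $2$. The passage to a stable problem, the splitting of the top cell and the use of index integrality follow the method of \cite{CCV} in dimension $8$; see also \cite{BP} for complex bundles. We combine this method with Anderson's duality for real $K$-theory \cite{An,FMS}. The fact that Dirac indices determine a real bundle stably is due to Hu \cite{Hu}, and Lemma \ref{detect}(1) is a version of it.

Section \ref{sec:ex} contains examples. They show that none of the conditions follows from the preceding ones. We also decide the existence problem for all complete intersections of complex dimension $7$, once their Euler characteristic has been corrected by connected sums. The computations with characteristic classes are collected in the Appendix.

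\section{$\Sp(3)$ structures and quaternionic $K$-theory}\label{sec:stable}

\subsection{Basic set-up}
Throughout, $M$ is a closed, connected, oriented smooth $14$-manifold. We fix a cell decomposition with a single $14$-cell and write $M^{(j)}$ for the skeleta. The symbols $\KO(X)$, $\K(X)$, $\KSp(X)$ denote reduced groups, and $c$ denotes the natural maps to $\K(X)$. Chern characters are taken after applying $c$. We write $F^j$ for the subgroup of classes that vanish on the $(j-1)$-skeleton.

The irreducible representation $\Sp(3)\subset\SO(14)$ is the real form of $\Lambda^2_0\C^6$. A quaternionic bundle $E$ of rank $3$ therefore determines a real bundle $V(E)$ of rank $14$ with
\[
(V(E)\otimes\C)\oplus\C\cong\Lambda^2_\C E .
\]
The manifold $M$ admits an \emph{$\Sp(3)$ structure} if $TM\cong V(E)$ for some $E$.

Let $\varrho:\BSp(3)\to\BSpin$ classify the stable class of $V$. The map $\BSp(3)\to\BSp$ is $15$-connected, so $[X,\BSp(3)]=\KSp(X)$ for connected complexes of dimension at most $14$. Also, $[X,\BSpin]$ is the subgroup of $\KO(X)$ defined by $w_1=w_2=0$. Hence $\varrho$ induces a map, which is not additive in general,
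\[
f:\KSp(X)\longrightarrow\KO(X),\qquad f([E]-3)=[V(E)]-14,\qquad cf(x)=\Lambda^2(cx)+6\,cx .
\]
Put $\tau=[TM]-14\in\KO(M)$.

\begin{lem}\label{stable}
$M$ admits an $\Sp(3)$ structure if and only if $\chi(M)=0$ and the equation $f(x)=\tau$ has a solution $x\in\KSp(M)$.
\end{lem}
\begin{proof}
The Euler class of $V(E)$ vanishes because $H^{14}(\BSp(3);\Z)=0$, so the conditions are necessary. Suppose that $TM$ and $V(E)$ are stably isomorphic. Since $\SO/\SO(14)$ is $13$-connected, $TM$ arises from $V(E)$ by a modification on the top cell with an element of the kernel of $\pi_{13}\SO(14)\to\pi_{13}\SO$. This element is $m$ times the class of $TS^{14}$, and the modification changes the Euler number by $2m$. Thus $\chi(M)=0$ forces $m=0$.
\end{proof}

On $S^{4k}$ we have $\Lambda^2=-\frac12\psi^2=-2^{2k-1}$, so $cf(x)$ equals $4cx$, $-2cx$, $-26cx$ for $k=1,2,3$. For odd $k$, the map $c$ is an isomorphism on $\pi_{4k}\BSp$ and multiplication by $2$ on $\pi_{4k}\BO$. For even $k$ it is the other way round. Therefore, up to sign, $\varrho$ is multiplication by $2$, $4$, $13$ on $\pi_4$, $\pi_8$, $\pi_{12}$. Bott periodicity now gives the homotopy groups of the fibre $\Phi$ of $\varrho$:
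\begin{equation}\label{fibre}
\begin{array}{c|cccccccccccc}
i&\le2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\pi_i\Phi&0&\Z/2&0&\Z/2&\Z/2&\Z/4&\Z/2&\Z/2&0&\Z/13&0&\Z/2
\end{array}
\end{equation}

On a spin manifold, quaternionic bundles extend over the cells of highest dimension.

\begin{lem}\label{extend}
If $M$ is spin, the restrictions from $\KSp(M)$ to $\KSp(M^{(13)})$ and to $\KSp(M^{(11)})$ are surjective. The restriction $\KO(M)\to\KO(M^{(13)})$ is injective.
\end{lem}
\begin{proof}
The last claim holds because $\pi_{14}\BO=0$. Evaluation on the $\KO$-fundamental class shows that the collapse map $M\to S^{14}$ is split injective on reduced $\KSp^*$. The exact sequence of the pair $(M,M^{(13)})$ then gives the first surjection.

A class on $M^{(11)}$ extends to a class $x$ on $M^{(12)}$, because $\pi_{11}\BSp=0$. Let $o\in H^{13}(M;\Z)$ be the obstruction to extending it from $M^{(11)}$ to $M^{(13)}$. As $c$ is an isomorphism on $\pi_{12}\BSp$, the class $o$ is represented by the coboundary of $cx$ in $\K^1(M,M^{(12)})$. So $o$ lies in the kernel of the edge homomorphism $H^{13}(M;\Z)\to\K^1(M)$. Under Poincar\'e duality this is the natural map $H_1(M;\Z)\to\K_1(M)$, and we claim that it is injective. A non-zero class in $H_1(M;\Z)$ survives in some quotient $\Z/n$, hence under a map from $M$ to a lens space $L$ of large dimension. The reduced homology of $L$ lies in odd degrees, so its Atiyah--Hirzebruch spectral sequence collapses and $H_1(L;\Z)$ injects into $\K_1(L)$. This proves the claim. Thus $o=0$, and the first surjection finishes the proof.
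\end{proof}

\subsection{The odd primes}
Let $M$ be spin. Localizing $\varrho$ at a prime $p$ (see \cite{HMR}) gives a map $f_p:\KSp(M)_{(p)}\to\KO(M)_{(p)}$ compatible with $f$. A \emph{solution at $p$} is an element $x_p$ with $f_p(x_p)=\tau$. By \eqref{fibre}, the rationalized equation has exactly one solution $x_\Q\in\KSp(M)\otimes\Q$. Every solution at a prime maps to $x_\Q$.

The group $\KSp(M)$ is finitely generated. Hence any family of elements $x_p\in\KSp(M)_{(p)}$, one for each prime, with a common rational image comes from an element of $\KSp(M)$. We refer to this as \emph{gluing}. Since an element of $\KO(M)$ vanishes if all its localizations do, $f(x)=\tau$ is solvable if and only if it has a solution at every prime.

\begin{prop}\label{odd}
Let $M$ be spin. There is a solution at every prime $p\ne2,13$. There is a solution at $13$ if and only if $p_1^3-8p_1p_2+32p_3=0$ in $H^{12}(M;\Z/13)$.
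\end{prop}
\begin{proof}
For $p\neq2,13$ the localized fibre is $13$-connected. For $p=13$ its only homotopy group in degrees at most $13$ is $\pi_{11}=\Z/13$. The only obstruction to a lift is then the primary one, which is the pull-back of the transgression of the fundamental class of the fibre. By the Serre exact sequence, this transgression spans the kernel of $\varrho^*$ on $H^{12}(\BSpin;\Z/13)$. The latter group has the basis $p_1^3,p_1p_2,p_3$. By \eqref{pont}, the images of the first two elements are independent, and the kernel is spanned by $p_1^3-8p_1p_2+32p_3$.
\end{proof}

Under $\Sp(2)=\mathrm{Spin}(5)\subset\Sp(3)$, the representation $\R^{14}$ is the sum of the spin, vector and trivial representations \cite[Thm A.1]{AFH}. For a spin bundle $W$ of rank $5$, let $\Delta(W)$ be its spinor bundle, of real rank $8$.

\begin{thm}\label{skeleton}
$M$ admits an $\Sp(3)$ structure if and only if
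\begin{enumerate}
\item $\chi(M)=0$,
\item $p_1^3-8p_1p_2+32p_3=0$ in $H^{12}(M;\Z/13)$,
\item $TM|_{M^{(10)}}\cong\Delta(W)\oplus W\oplus\R$ for some spin bundle $W$ of rank $5$ over $M^{(10)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (1) and (2) are necessary by Lemma \ref{stable} and Proposition \ref{odd}, and (3) is necessary because $\Sp(3)/\Sp(2)=S^{11}$. Conversely, (3) implies that $M$ is spin and provides a lift of $\tau$ over $M^{(10)}$. By \eqref{fibre}, this lift extends $2$-locally over $M^{(13)}$. By Lemma \ref{extend}, the resulting class extends to $M$ and is a solution at $2$. Proposition \ref{odd}, gluing and Lemma \ref{stable} complete the proof.
\end{proof}

\section{Topological constraints and the existence theorem}\label{sec:two}

\subsection{The criterion}
A spin bundle has integral characteristic classes $\lambda\in H^4$ and $q\in H^8$ with
\[
p_1=2\lambda,\qquad p_2=\lambda^2+2q,\qquad \lambda\equiv w_4 \mod 2,
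\]
see \cite{Th}. Classes written without an argument are those of $M$. If $w_2=w_4=0$, we choose $a\in H^4(M;\Z)$ with $\lambda=2a$. Only its rational class $p_1/4$ will matter.

A \emph{spin cycle} is a closed spin manifold $N$ with a map to $M$; we suppress pull-backs. A \emph{$\Z/m$-spin cycle} is a spin $\Z/m$-manifold with a map to $M$, that is, a representative of a class in $\Omega_*^{\mathrm{Spin}}(M;\Z/m)$. The \emph{index} of a real bundle on a cycle is its Kronecker pairing with the $\KO$-fundamental class of the cycle. On a $12$-dimensional $\Z/m$-spin cycle it lies in $\Z/m$. On a $10$-dimensional spin cycle it lies in $\Z/2$. These are indices of twisted Dirac operators \cite{Hu}, but we only use the topological definition.

Finally, let $\E(M)$ be the set of isomorphism classes of quaternionic bundles $E$ of rank $3$ such that $V(E)$ and $TM$ have the same rational Pontryagin classes. It is the preimage of $x_\Q$ in $\KSp(M)$, so it is finite.

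\begin{thm}\label{main}
Let $M$ be a closed, connected, oriented $14$-manifold. If $M$ admits an $\Sp(3)$ structure, then
\begin{itemize}
\item[(C1)] $\chi(M)=0$ and $w_i(M)=0$ for all $i>0$,
\item[(C2)] $p_1^3-8p_1p_2+32p_3=0$ in $H^{12}(M;\Z/13)$,
\item[(C3)] $\big(a^2+a\lambda(N)\big)[N]\equiv0 \bmod 8$ for every $8$-dimensional spin cycle $N$,
\item[(C4)] $\big(aqt+2(a^2-q)t^3-6at^5-4t^7\big)[M]\equiv0 \bmod 16$ for every $t\in H^2(M;\Z)$.
\end{itemize}
Conversely, assume \textup{(C1)--(C4)}. Then the following hold.
\begin{enumerate}
\item There is an $E\in\E(M)$ such that the order of $[TM]-[V(E)]$ in $\KO(M)$ is a power of $2$.
\item $M$ admits an $\Sp(3)$ structure if and only if
\begin{itemize}
\item[(C5)] for some $E$ in the finite set $\E(M)$, the bundles $TM$ and $V(E)$ have the same index on every $12$-dimensional $\Z/2^k$-spin cycle, $k\geq1$.
\end{itemize}
\item If $H_*(M;\Z)$ has no $2$-torsion, the cycles in \textup{(C5)} may be replaced by the $10$-dimensional spin cycles.
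\item If $H_*(M;\Z)$ has no $2$-torsion and
\[
H^{j-2}(M;\Z/2)\xrightarrow{\ \Sq^2\ }H^{j}(M;\Z/2)\xrightarrow{\ \Sq^2\ }H^{j+2}(M;\Z/2)
\]
is exact for $j=4,5$, then $M$ admits an $\Sp(3)$ structure.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections. It relies on two known results.

\smallskip\noindent
\emph{Duality} (\cite{An}, \cite[Prop.~B.11]{FMS}, \cite[Section 2]{Hu}). For a finite complex $X$, the Kronecker pairing with values in $\KO_4(\mathrm{pt})=\Z$, respectively $\KO_4(\mathrm{pt};\Q/\Z)=\Q/\Z$, induces a surjection and an isomorphism
\begin{equation}\label{duality}
\KO^n(X)\twoheadrightarrow\Hom(\KO_{n+4}(X),\Z),\qquad
\KO_{n+4}(X;\Q/\Z)\cong\Hom(\KO^n(X),\Q/\Z).
\end{equation}
The first map is rationally an isomorphism.

\smallskip\noindent
\emph{Representability} (\cite{ABP}). The orientation $\mathrm{MSpin}\to\ko$ of connective real $K$-theory has a section at the prime $2$. So every class in $\ko_n(X)_{(2)}$ or $\ko_n(X;\Z/2^k)$ comes from spin bordism with the same coefficients. The cofibre $\KO/\ko$ has homotopy only in degrees $\le-4$. Therefore the same is true for $\KO_n$ whenever $\dim X\le n+3$.

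\subsection{The two congruences}
In this subsection we assume $w_2=w_4=0$. We write $\A=1+\A_1+\A_2+\A_3$ for the $\A$-class of $M$. The first step is a divisibility property which uses that $q$ belongs to the tangent bundle of a closed $14$-manifold.

\begin{lem}\label{qfour}
For every $8$-dimensional spin cycle $g:N\to M$, the number $q[N]$ is divisible by $4$.
\end{lem}
\begin{proof}
Let $w=g_!(1)\in\K(M)$. The Riemann--Roch theorem \cite{AH} gives $\ch(w)\A=g_*\A(N)$. Hence $\ch(w)=z_6+z_{10}+z_{14}$, where $z_j$ has degree $j$ and
\[
z_6=g_*(1),\qquad z_{10}=\tfrac1{12}\,g_*\big(\lambda-\lambda(N)\big).
\]
For every $y\in\K(M)$, the number $\ind y=(\ch(y)\A)[M]$ is an integer. We have $\ind(w^2)=0$, since $\ch(w^2)$ is concentrated in degree $12$. From $2\Lambda^2w=w^2-\psi^2w$ we obtain
\[
\ind\Lambda^2w=-\big(4z_6\A_2+16z_{10}\A_1+64z_{14}\big)[M].
\]
Using \eqref{Ahat}, we conclude that
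\[
64\ind w+\ind\Lambda^2w=\big(60z_6\A_2+48z_{10}\A_1\big)[M]
=\Big(a^2-\frac q{12}-\frac{\lambda(\lambda-\lambda(N))}3\Big)[N]
\]
is an integer. So $q[N]/12\in\Z_{(2)}$.
\end{proof}

\begin{prop}\label{integral}
The class $x_\Q$ lies in the image of $\KSp(M)_{(2)}$ if and only if \textup{(C3)} and \textup{(C4)} hold.
\end{prop}
\begin{proof}
Let $\kappa=\ch(x_\Q)$. For an $8$-dimensional spin cycle, \eqref{kappa} gives
\[
(\kappa\,\A(N))[N]=\tfrac1{12}\big(2q-a^2-a\lambda(N)\big)[N].
\]
By Lemma \ref{qfour}, condition (C3) is equivalent to
\begin{equation}\label{C3}
\tfrac12(\kappa\,\A(N))[N]\in\Z_{(2)}\quad\text{for all such }N .
\end{equation}
Next, $(e^t\A)[M]$ is an integer, and the right side of \eqref{R} is congruent modulo $16$ to the number in (C4). As $720=16\cdot45$, condition (C4) is equivalent to
\begin{equation}\label{C4}
(\kappa\, e^t\A)[M]\in\Z_{(2)}\quad\text{for all }t\in H^2(M;\Z).
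\end{equation}
If $\kappa=\ch(x)$, the number in \eqref{C3} is the pairing of $x\in\KSp^0=\KO^4$ with $[N]\in\KO_8$. The number in \eqref{C4} is the index of the product of $cx$ with a line bundle. So both conditions are necessary.

Conversely, assume \eqref{C3} and \eqref{C4}, and let $X=M^{(11)}$. By representability, $\KO_8(X)_{(2)}$ is generated by $8$-dimensional spin cycles. Thus $x_\Q$ defines a homomorphism $\KO_8(X)\to\Z_{(2)}$. By \eqref{duality}, some element of $\KSp(X)_{(2)}$ has Chern character $\kappa|_X$. By Lemma \ref{extend} it extends to a class $x\in\KSp(M)_{(2)}$.

The difference $u=\kappa-\ch(x)$ lies in $H^{12}(M;\Q)$. By \eqref{C4}, $(ut)[M]\in\Z_{(2)}$ for all $t\in H^2(M;\Z)$. Poincar\'e duality shows that $u$ comes from $H^{12}(M;\Z_{(2)})$. It remains to see that every class in $H^{12}(M;\Z)$ is, rationally, the Chern character of an element of $\KSp(M)$. Such a class is induced on $M^{(13)}$ by a map to $S^{12}$. Pull back the generator of $\KSp(S^{12})$, whose Chern character generates $H^{12}(S^{12};\Z)$, and extend it to $M$ by Lemma \ref{extend}.
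\end{proof}

\subsection{Torsion in real $K$-theory}

\begin{lem}\label{detect}
Let $M$ be spin, and let $\delta\in\KO(M)$ have finite order.
\begin{enumerate}
\item $\delta$ has odd order if and only if its index vanishes on all $12$-dimensional $\Z/2^k$-spin cycles.
\item If $H_*(M;\Z)$ has no $2$-torsion, then $\delta$ has odd order if and only if its index vanishes on all $10$-dimensional spin cycles.
\end{enumerate}
\end{lem}
\begin{proof}
The indices are additive and take values in $2$-groups. So it suffices to show that a class $\delta$ of $2$-power order with vanishing indices is zero. By \eqref{duality} and periodicity, we must show that $\langle\delta,v\rangle=0$ for all $v$ in
\[
\KO_{12}(M;\Q/\Z)_{(2)}=\varinjlim_k\KO_{12}(M;\Z/2^k).
\]
In case (1) this follows from representability.

In case (2) we first note that $\delta$ pairs trivially with $\KO_{10}(M)$. Indeed, $(\KO/\ko)_{10}(M)=H_{14}(M;\KO_{-4}(\mathrm{pt}))$. Hence $\KO_{10}(M)$ is generated by the image of $\ko_{10}(M)$ and by $\KO_{-4}(\mathrm{pt})\cdot[M]$. The first part is covered by the assumption and representability. The second is covered by $\langle\delta,[M]\rangle\in\KO_{14}(\mathrm{pt})=0$.

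Now let $v$ be as above. Its Bockstein $\beta v\in\KO_{11}(M)$ has $2$-power order. The group $\K_{11}(M)$ has no $2$-torsion, because its Atiyah--Hirzebruch spectral sequence collapses at $2$ with torsion-free terms. The exact Bott sequence
\[
\KO_{10}(M)\xrightarrow{\ \eta\ }\KO_{11}(M)\xrightarrow{\ c\ }\K_{11}(M)
\]
gives $\beta v=\eta u$ with $u\in\KO_{10}(M)$. Choose $\theta\in\KO_2(\mathrm{pt};\Q/\Z)$ with $\beta\theta=\eta$. Then $v-\theta u$ comes from $\KO_{12}(M;\Q)$, so it pairs trivially with the torsion class $\delta$. Therefore $\langle\delta,v\rangle=\theta\langle\delta,u\rangle=0$.
\end{proof}

\begin{lem}\label{notorsion}
Let $M$ be spin and satisfy the two hypotheses in Theorem \textup{\ref{main}(4)}. Then $F^4\KO(M)$ has no $2$-torsion.
\end{lem}
\begin{proof}
We localize at $2$. All mod $2$ classes lift to integral ones, and $\Sq^1=0$. Since $M$ is spin, $\Sq^2$ is then self-adjoint for the Poincar\'e pairing. So the $\Sq^2$-sequence is exact also for $j=9,10$.

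In the Atiyah--Hirzebruch spectral sequence, $F^4\KO(M)$ receives contributions from $H^j(M;\Z_{(2)})$ for $j=4,8,12$, and from $H^j(M;\Z/2)$ for $j=9,10$. All differentials have finite image, so the first three contributions are torsion-free. A torsion class $\delta\in F^4$ therefore lies in $F^9$. The differentials $d_2$ into and out of the term $H^9$, and into the term $H^{10}$, are given by $\Sq^2$. Exactness for $j=9$ gives $\delta\in F^{10}$.

Let $u\in H^{10}(M;\Z/2)$ represent $\delta$. The spectral sequence for complex $K$-theory collapses, so there is $w\in F^{10}\K(M)$ whose leading term reduces to $u$. Let $z$ be the component of $\ch(w)$ in degree $12$. By \cite{Ad}, the class $2z$ is integral and reduces to $\Sq^2u$. Realification $r:\pi_{10}\BU\to\pi_{10}\BO$ is onto, so $\delta-rw\in F^{12}\KO(M)$. Elements of this group have Chern character in $2H^{12}(M;\Z_{(2)})$, and $\ch(\delta-rw)=-2z$. Hence $\Sq^2u=0$. Exactness for $j=10$ shows that $u$ is a $d_2$-boundary, so $\delta\in F^{12}$. This group is torsion-free, and $\delta=0$.
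\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $TM\cong V(E)$. Then $M$ is spin and $\chi(M)=0$. By \eqref{pont}, $\varrho^*\lambda=2e_1$ in the torsion-free group $H^4(\BSp(3);\Z)$, so $w_4=0$. The first non-zero Stiefel--Whitney class of a bundle has degree a power of $2$, so $w_i=0$ for $0<i<8$. The Wu classes of $M$ then vanish in these degrees, and in higher degrees they vanish because $\dim M=14$. Wu's formula gives (C1). Condition (C2) follows from Proposition \ref{odd}, and (C3) and (C4) follow from Proposition \ref{integral}.

Now assume (C1)--(C4). Proposition \ref{odd} gives a solution $x_p$ at every odd prime. Proposition \ref{integral} gives an element $x_2\in\KSp(M)_{(2)}$ over $x_\Q$. Gluing yields $x\in\KSp(M)$ such that $\tau-f(x)$ vanishes at every odd prime. This proves (1).

The class $\tau-f(x)$ is spin, so it lies in $F^4\KO(M)$. Under the hypotheses of (4) it vanishes by Lemma \ref{notorsion}, and Lemma \ref{stable} proves (4).

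The index conditions in (2) and (3) are clearly necessary. If the relevant one holds for some $E\in\E(M)$, then the torsion class $[TM]-[V(E)]$ has odd order by Lemma \ref{detect}. So $E$ is a solution at $2$. Gluing it with the solutions at the odd primes and applying Lemma \ref{stable} proves (2) and (3). \qed

\begin{NB}
The proof shows that in (C1) it is enough to check $\chi(M)=0$ and $w_2=w_4=0$.
\end{NB}

\begin{cor}
Suppose that $H_*(M;\Z)$ has no $2$-torsion.
\begin{enumerate}
\item If $b_4(M)=b_5(M)=0$, then $M$ admits an $\Sp(3)$ structure if and only if it is spin, $\chi(M)=0$ and \textup{(C2)} holds.
\item If $M$ is $5$-connected, it admits an $\Sp(3)$ structure if and only if $\chi(M)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the groups $H^4(M;\Z/2)$ and $H^5(M;\Z/2)$ vanish, and $a$ and all $t^2$ are torsion. So $w_4=0$, conditions (C3) and (C4) hold, and Theorem \ref{main}(4) applies. In (2), $M$ is spin and $H^{12}(M;\Z/13)=0$.
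\end{proof}

\section{Existence and non-existence on some $14$-manifolds}\label{sec:ex}

The Euler characteristic of $M$ is even. A connected sum with $S^6\times S^8$ raises it by $2$, and one with $S^7\times S^7$ lowers it by $2$. We write $M^\sharp$ for any connected sum of $M$ with such products that has $\chi=0$. Its stable tangent bundle is pulled back from $M$.

\subsection{Manifolds homotopy equivalent to $S^2\times S^{12}$}

\begin{thm}
There is a closed $14$-manifold which is homotopy equivalent to a parallelizable one and satisfies \textup{(C1)}, but violates \textup{(C2)}. In particular, the existence of an $\Sp(3)$ structure is not a homotopy invariant.
\end{thm}
\begin{proof}
By \cite{MK}, there is a closed almost parallelizable $12$-manifold $Y$ with $p_3[Y]=2\cdot5!\cdot504$. This number is prime to $13$. The collapse $Y\to S^{12}$ is a normal map of degree one. Its product with $S^2$ bounds its product with $D^3$, so the surgery obstruction of $S^2\times Y\to S^2\times S^{12}$ vanishes \cite{Br}. We obtain a manifold $M\simeq S^2\times S^{12}$ with $p_1=p_2=0$ and $p_3\not\equiv0 \bmod 13$. The manifold $M\#2(S^7\times S^7)$ satisfies (C1) but not (C2). It is homotopy equivalent to $(S^2\times S^{12})\#2(S^7\times S^7)$, which is stably parallelizable with $\chi=0$, hence parallelizable.
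\end{proof}

\subsection{The product $\CP^3\times\CP^3\times T^2$}

\begin{exa}
Let $t_1,t_2$ be the two hyperplane classes. The total Pontryagin class is $(1+4t_1^2)(1+4t_2^2)$, so $a=t_1^2+t_2^2$. Conditions (C1) and (C2) hold. Let $N\subset\CP^3\times\CP^3$ be a smooth intersection of two hypersurfaces of class $h=t_1+t_2$. It is spin, with $\lambda(N)=2a-h^2$, $a^2[N]=4$ and $(ah^2)[N]=8$. Thus $(a^2+a\lambda(N))[N]=4$, and (C3) fails. So this manifold has no $\Sp(3)$ structure.
\end{exa}

\subsection{Complete intersections}
Let $X\subset\CP^{7+r}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_r)$. Put $d=\prod_i d_i$ and $P_j=8+\sum_i(1-d_i^{2j})$.

\begin{thm}
$X^\sharp$ admits an $\Sp(3)$ structure if and only if the number of even $d_i$ is a positive multiple of $4$ and $13$ divides $d\,(2P_3+P_1P_2-2P_1^3)$.
\end{thm}
\begin{proof}
Let $t$ be the hyperplane class and $k$ the number of even $d_i$. By the Lefschetz theorem, the cohomology of $X^\sharp$ is torsion-free and agrees with that of $\CP^7$ in degrees at most $5$. For $4\le j\le7$, the class $t^j$ is $d$ times a primitive class. So the hypotheses of Theorem \ref{main}(4) hold, and we only have to examine (C1)--(C4).

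The total Stiefel--Whitney class is $(1+t)^{8+k}$. Hence (C1) is equivalent to $4\mid k$, which we now assume. The power sums of the Pontryagin roots are $P_jt^{2j}$, so
\[
3(p_1^3-8p_1p_2+32p_3)=(7P_1^3-36P_1P_2+32P_3)\,t^6 .
\]
Reducing modulo $13$, we see that (C2) is the stated divisibility condition. Moreover $a=\alpha t^2$ and $q=\gamma t^4$, with the integers $\alpha=P_1/4$ and $\gamma=2\alpha^2-P_2/4$. On an $8$-dimensional spin cycle, integrality of $((e^t-1)\A(N))[N]$ gives $(t^2\lambda(N))[N]\equiv t^4[N] \bmod 24$. So (C3) reads
\[
\alpha(\alpha+1)\,t^4[N]\equiv0\mod 8 .
\]
If $k\ge4$, then $16\mid d$, and both (C3) and (C4) hold.

Let $k=0$. Write $d_i^2=1+8m_i$ and $m=\sum m_i$. Then $\alpha=2-2m$. The number $t^4[N]$ is always even, because $t^4\equiv\Sq^2t^3 \bmod 2$. It equals $2d$ on the intersection of $X$ with a quadric and two hyperplanes, which is spin. Hence (C3) holds exactly when $4\mid\alpha$, that is, when $m$ is odd. In that case $\gamma\equiv4m-2 \bmod 16$, and the number in (C4) is
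\[
d\,(\alpha\gamma+2\alpha^2-2\gamma-6\alpha-4)\equiv -8d(\alpha+m)\equiv 8\mod 16 .
\]
So (C3) or (C4) fails whenever $k=0$.
\end{proof}

\begin{exa}
The multidegree $(2,2,2,26)$ gives a simply connected $\Sp(3)$ manifold with $p_1^3\neq0$ rationally. A hypersurface of degree $13$ gives a manifold that satisfies (C1)--(C3) but not (C4).
\end{exa}

\subsection{A manifold with vanishing characteristic classes}
Unlike the other conditions, (C5) is not expressed by characteristic classes. This cannot be avoided.

\begin{thm}
There is a closed $3$-connected $14$-manifold with the cohomology ring of a parallelizable connected sum of sphere products, whose Euler, Stiefel--Whitney and Pontryagin classes all vanish, and which has no $\Sp(3)$ structure. It satisfies \textup{(C1)--(C4)} but not \textup{(C5)}.
\end{thm}
\begin{proof}
Let $\xi$ be the non-zero element of $\KO(S^{10})$. Its Thom spectrum is $S^0\cup_{\eta^2\sigma}e^{10}$. By \cite[Lemmas 6.3, 6.4]{To} we have $\eta^2\sigma=\nu^3+\eta\varepsilon$. This is the stable class of $\varphi=\nu_4^3+\eta_4\varepsilon_5\in\pi_{13}(S^4)$. Put $Z=S^4\cup_\varphi e^{14}$. Then $\eta^2\sigma$ annihilates $\pi_4^s(Z)$, so the map
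\[
\pi_{14}^s\big((S^0\cup_{\eta^2\sigma}e^{10})\wedge Z\big)\longrightarrow\pi_{14}^s(S^{10}\wedge Z)=\Z
\]
is onto. The Pontryagin--Thom construction gives a closed manifold $M$ with a map to $S^{10}\times Z$, such that the stable normal bundle is the pull-back of $\xi$ and $(u_4u_{10})[M]=1$. Here $u_4$ and $u_{10}$ are the pull-backs of generators of $H^4(Z;\Z)$ and $H^{10}(S^{10};\Z)$.

By surgery below the middle dimension we make the map $7$-connected. Then $M$ is $3$-connected and has the cohomology ring of $(S^4\times S^{10})\#g(S^7\times S^7)$ for some $g$. Its Stiefel--Whitney and Pontryagin classes vanish, because those of $\xi$ do. So $M^\sharp$ has the stated cohomological properties and satisfies (C1)--(C4).

We claim that $\tau\neq0$ in $\KO(M)$. The map $M^{(13)}\to Z$ deforms into $S^4$. Pulling back the quaternionic Hopf bundle and using Lemma \ref{extend}, we obtain $z\in F^4\KSp(M)$ with leading term $u_4$. The class $\tau\in F^{10}\KO(M)$ is represented by $u_{10}$ modulo $2$. The product $\pi_4\BSp\otimes\pi_{10}\BO\to\pi_{14}\BSp=\Z/2$ is onto. Hence $z\tau$ is the pull-back of the non-zero element of $\KSp(S^{14})$. This pull-back is non-zero, as we saw in the proof of Lemma \ref{extend}, and the claim follows.

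Suppose that $M^\sharp$ has an $\Sp(3)$ structure. Restricting it to $M$ minus a disc gives $x\in\KSp(M^{(13)})$ with $f(x)=\tau|_{M^{(13)}}$. The reduced cohomology of $M^{(13)}$ is free and lies in degrees $4,7,10$. As $\pi_7\BSp=\pi_{10}\BSp=0$, the class $x$ is determined by $e_1(x)\in H^4(M;\Z)=\Z$. Since $4e_1(x)=p_1=0$, we get $x=0$. Then $\tau=0$ by Lemma \ref{extend}, a contradiction.
\end{proof}

\appendix
\section{Characteristic classes of the $14$-dimensional representation}

Let $\pm x_1,\pm x_2,\pm x_3$ be the Chern roots of $E$. Let $e_j=(-1)^jc_{2j}(E)$ be the elementary symmetric functions of the $x_i^2$, and let $s=\sum x_i^6$. The non-zero weights of $V(E)$ are $\pm x_i\pm x_j$ for $i<j$. The power sums
\[
S_k=\sum_{i<j}\big((x_i+x_j)^{2k}+(x_i-x_j)^{2k}\big)
\]
of its Pontryagin roots are
\[
S_1=4e_1,\qquad S_2=4e_1^2+4e_2,\qquad S_3=4e_1^3+18e_1e_2-78e_3 .
\]
Newton's formulas give, in $H^*(\BSp(3);\Z)=\Z[e_1,e_2,e_3]$,
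\begin{equation}\label{pont}
\begin{gathered}
p_1=4e_1,\qquad p_2=6e_1^2-2e_2,\qquad p_3=4e_1^3-2e_1e_2-26e_3,\\
p_1^3-8p_1p_2+32p_3=-64\cdot13\,e_3 .
\end{gathered}
\end{equation}

Now let $w_2(M)=w_4(M)=0$, and apply these formulas to the rational solution $x_\Q$. We find $e_1=a$ and $e_2=a^2-q$. Hence $S_1=4a$, $S_2=8a^2-4q$, $S_3=60aq-30a^3-26s$, and
\begin{equation}\label{kappa}
\kappa=\ch(x_\Q)=a+\frac{2q-a^2}{12}+\frac{s}{360}.
\end{equation}
From $\log\A=-S_1/24+S_2/2880-S_3/181440$ we obtain
\begin{equation}\label{Ahat}
\A=1-\frac a6+\frac{12a^2-q}{720}+\frac{13s-97a^3-9aq}{90720},
\end{equation}
and therefore
\[
\kappa\A=a+\frac{2q-3a^2}{12}+\frac{2s+22a^3-21aq}{720}.
\]
The class $s$ cancels in the combination
\[
13\kappa\A-252\A=-252+55a+\frac{151q-447a^2}{60}+\frac{480a^3-255aq}{720}.
\]
Multiplying by $720\,e^t$ and evaluating on $M$, we arrive at
\begin{equation}\label{R}
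\begin{aligned}
&720\big(13(\kappa\, e^t\A)[M]-252(e^t\A)[M]\big)\\
&\qquad=\big((480a^3-255aq)t+(302q-894a^2)t^3+330at^5-36t^7\big)[M].
\end{aligned}
\end{equation}

\end{document}
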